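# Cutting Edges to Lower Vertex Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the vertex-connectivity $k$-route cut problem we delete a cheapest set of edges from an $n$-vertex graph so that each of $r$ given pairs is left with fewer than $k$ internally disjoint paths. For general $k$, the known algorithms lose a factor polynomial in $k$ or in $r$, even when they may violate the connectivity threshold. We give the first subpolynomial bicriteria approximation. It runs in expected polynomial time and loses a factor $2^{O(\sqrt{\log r})}\log n$ in both cost and connectivity, for every $k$. The algorithm rounds the natural LP by alternating ball growing with contraction, in a way that resembles the method of Aissi, Chen and Ravi for vertex downgrading. We also show that the factor $2^{\Theta(\sqrt{\log r})}$ is the right one for this LP: on instances with $\log n=O(\log^2 r)$, every solution exceeds either the LP value or the threshold by a factor $2^{\Omega(\sqrt{\log r})}$. In particular, the bicriteria integrality gap is not polylogarithmic.

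## 1 Introduction

An attacker does not always need to disconnect a network. It may be enough to weaken it so that each target pair can later be separated by a few node failures. The weakening is paid for once and serves all the pairs, while the later failures may differ from pair to pair. By Menger's theorem, the attacker's goal is to leave few disjoint paths between each pair. This leads to the following problem.

**Problem 1. Vertex-Connectivity $k$-Route Cut (VC-$k$RC).** We are given a simple undirected graph $G$ on $n$ vertices, costs $c_e\ge 0$ on its edges, pairs $(s_1,t_1),\dots,(s_r,t_r)$, and an integer $k\ge1$. Find a minimum-cost set $F\subseteq E(G)$ such that, for every $i$, the graph $G\setminus F$ has at most $k-1$ internally vertex-disjoint $s_it_i$-paths.

We call the pairs *commodities*. The *connectivity* of a commodity is its maximum number of such paths. Two observations place the problem among more familiar ones.

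1. The case $k=1$ is minimum multicut, which has an $O(\log r)$-approximation [7].
2. The version that counts edge-disjoint paths (EC-$k$RC) reduces to VC-$k$RC [5].

### Related Works.

**Definition 1.** An **$(\alpha,\beta)$ bicriteria approximation** returns an edge set of cost at most $\alpha$ times the optimum whose deletion leaves every commodity with connectivity at most $\beta(k-1)$.

Bruhn et al. [3] raised the question of subpolynomial approximations for multi-route cuts (see [2]). For $k=2$, polylogarithmic approximations were given by Chekuri and Khanna [4] and improved in [2, 5, 8]. Kolman and Scheideler [10] handled EC-$k$RC for $k=3$. For EC-$k$RC with arbitrary $k$, Chuzhoy, Makarychev, Vijayaraghavan and Zhou [5] gave an $(O(\log^3 r),O(\log r))$-approximation in polynomial time. Guruganesh, Sanità and Swamy [8] obtained better bounds for unit costs, with some extensions to node deletion.

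The closest work to ours is the treatment of VC-$k$RC in [5]. It gives an $(O(Dk\log^{2.5}r\log\log r),\,2)$-approximation in time $n^{O(k)}$, where $D$ is the largest number of pairs that share a terminal. Applying the single-pair algorithms of [5] to each commodity gives an $(O(rk),1)$-approximation and an $(O(r),2)$-approximation in polynomial time.

A polynomial loss cannot be avoided when $\beta=1$. Under standard complexity assumptions, the problem is hard to approximate within $k^{\epsilon}$ for some $\epsilon>0$ [5]. Laekhanukit [11] strengthened this to $k^{1/6-\epsilon}$ and $r^{1/4-\epsilon}$. To our knowledge, it was open whether $\alpha$ and $\beta$ can both be $n^{o(1)}$.

Our rounding resembles that of Aissi, Chen and Ravi [1], who study downgrading vertices to reduce a single $st$-cut. They lay out the different ways of paying for an arc as consecutive segments and then *contract* most of these segments. The distance from $s$ to $t$ shrinks by a bounded factor. In return, a random level cut is unlikely to charge any given vertex, however large its degree. High-degree vertices are also the obstacle in VC-$k$RC, and we overcome it by making a similar trade repeatedly.

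### Our Contributions.

1. We give a $\big(2^{O(\sqrt{\log r})}\log n,\ 2^{O(\sqrt{\log r})}\log n\big)$-approximation for VC-$k$RC. Neither factor depends on $k$ or $D$, and the expected running time is polynomial for all $k$. For any fixed $\epsilon>0$, the same algorithm achieves cost factor $O(r^\epsilon\log n)$ with polylogarithmic violation. When $k$ and $D$ are both small, the guarantee of [5] remains better. (Section 2, Appendix A)

2. We prove a matching integrality gap. Relative to the natural LP, one of the two factors must be $2^{\Omega(\sqrt{\log r})}$, even when $\log n=O(\log^2r)$. Measured in $n$ alone, the bicriteria gap therefore lies between $2^{\Omega(\log^{1/4}n)}$ and $2^{O(\log^{1/2}n)}$. This bound concerns the LP and does not rule out a polylogarithmic approximation by other methods. (Appendix B)

## 2 Vertex-Connectivity $k$-Route Cut (VC-$k$RC)

This section describes the algorithm behind the following theorem. We assume that $r\ge 4$, by repeating pairs if necessary, and that $G$ has an edge.

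**Theorem 1.** *For all integers $L\ge1$ and $M\ge6$, there is a randomized $(\alpha,\beta)$-approximation for VC-$k$RC with*
$$\alpha=O\big(M^L\,r^{1/L}\log n\log r\big),\qquad \beta=O\big(LM\,(1-5/M)^{-L}\,r^{1/L}\log n\big).$$
*The cost bound holds relative to the LP below. The expected running time is polynomial in the input size, $L$ and $M$.*

Two choices of parameters give the results announced above.

- With $L=\lceil\sqrt{\log r}\rceil$ and $M=10$, both factors are $2^{O(\sqrt{\log r})}\log n$.
- With $L=\lceil \epsilon\log r/(2\log\log r)\rceil$ and $M=10L$, we get $\alpha=O(r^\epsilon\log n)$ and $\beta=O(\log^{2+2/\epsilon}r\cdot\log n)$.

**Constructing Auxiliary Graph $H$.** Subdivide every edge $e$ of $G$ with a new vertex of cost $c_e$, and call the resulting graph $H$. Deleting an edge of $G$ corresponds to deleting its vertex in $H$. No two terminals are adjacent in $H$. So by Menger's theorem, the connectivity of commodity $i$ is the least number of vertices of $H$, other than $s_i$ and $t_i$, whose removal separates the pair.

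**LP Model for VC-$k$RC.** The variable $x_v$ indicates that $v$ is deleted. The variable $y^i_v$ indicates that $v$ belongs to the separator of commodity $i$. The following relaxation, which we call RLP, is the LP of Barman and Chawla [2] written for $H$.

$$
\begin{aligned}
\min\quad&\sum_{v\in V(H)\setminus V(G)}c_vx_v\\
\text{s.t.}\quad&\sum_{v\in V(P)}(x_v+y^i_v)\ge1&&\forall i,\ \forall\, s_it_i\text{-paths }P\text{ in }H\\
&\sum_{v\in V(H)}y^i_v\le k-1,\quad y^i_{s_i}=y^i_{t_i}=0&&\forall i\\
&x_v=0&&\forall v\in V(G)\\
&x,y\ge0.
\end{aligned}
$$

RLP can be solved in polynomial time, using shortest paths to separate the first family of constraints. Fix an optimal solution $(x,y)$ and let $c^*$ be its value.

**Potentials.** Give vertex $v$ the length $x_v+y^i_v$ for commodity $i$. Let $f_i(v)$ be the minimum of $1$ and the distance from $s_i$ to $v$, not counting the length of $v$ itself. For an edge $e=vw$ of $H$, put $f_i(e)=\max\{f_i(v),f_i(w)\}$.

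The vertices and edges of $H$ are its *elements*. Their number is $N=O(n^2)$. The *star* of $v$ consists of $v$ and its incident edges. On this star, $f_i$ takes values in the interval
$$R_i(v)=[\,f_i(v),\ f_i(v)+x_v+y^i_v\,].$$
In particular, $R_i(s_i)=\{0\}$ and $R_i(t_i)=\{1\}$.

As in [1], each way of paying gets its own segment. The *paid part* of $R_i(v)$ is $(f_i(v),\,f_i(v)+x_v]$. Its *free part* is $(f_i(v)+x_v,\ f_i(v)+x_v+y^i_v]$.

**Bicriteria Approximation for VC-$k$RC.** Suppose we grew an independent random ball for each commodity. This would respect the connectivity bounds in expectation, but it could delete $v$ with probability close to $rx_v$. We instead reduce, level by level, the number of commodities whose cuts can reach $v$.

The algorithm maintains a partition of the elements into *pieces*. For each piece $C$ and commodity $i$, it keeps an open interval $I(C,i)\subseteq(0,1)$ called the *window*. Inside $C$, the potentials on either side of the window are regarded as contracted, and commodity $i$ is never cut there. After level $j$, all windows have length $w_j=M^{-j}$. We use two terms.

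- Commodity $i$ is *exposed* at a vertex $v\in C$ if $R_i(v)$ meets $I(C,i)$.
- During level $j$, commodity $i$ *distinguishes* elements $p,q\in C$ if the segment between $f_i(p)$ and $f_i(q)$ meets $I(C,i)$ in length more than $w_j$.

At each level we grow balls for a random sample of the commodities. As with coordinate sampling in locality-sensitive hashing [9], elements that stay together are then close in almost every commodity. For each commodity we keep one $M$-th of the window, chosen away from the potential of a representative element, and contract the rest.

Put $\Delta_j=r^{1-j/L}$ and $\pi_j=\min\{1,\,2\ln N/\Delta_j\}$.

---

**Algorithm 1** Ball Growing with Contraction for VC-$k$RC

**Require:** the solution $(x,y)$ and a set $J$ of commodities. Only commodities in $J$ are considered below.

**Ensure:** a set $X$ of deleted vertices and a set $T_i$ for each $i\in J$.

1. Put all elements in one piece, with all windows equal to $(0,1)$. Let $X=\{v:x_v\ge w_L/2\}$ and let every $T_i$ be empty. Call the vertices outside $X$ *intact*.
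2. For $j=1,\dots,L$, do the following for each piece $C$ present at the start of level $j$.
   - **(a) Cut.** Sample each commodity independently with probability $\pi_j$. For each sampled $i$, draw $\tau_i$ uniformly from $[0,w_j)$. The *cut levels* of $i$ are the points of $\tau_i+w_j\mathbb Z$ that lie in $I(C,i)$. Split $C$ into classes of elements that agree on the test "$f_i(\cdot)<t$" for every sampled $i$ and every cut level $t$ of $i$. If some class contains two elements distinguished by at least $\Delta_j$ commodities, discard the draw and repeat this step.
   - **(b) Charge.** Consider each intact vertex $v\in C$. If a cut level of some commodity $i$ lies in the paid part of $R_i(v)$, add $v$ to $X$. Otherwise, if a cut level of some $i$ lies in the free part of $R_i(v)$, *release* $v$: add it to $T_{i'}$ for every $i'$ exposed at $v$. In both cases $v$ ceases to be intact.
   - **(c) Contract.** Make each class $C'$ a piece and choose any representative $p\in C'$. For each $i$, let $z$ be the point in the closure of $I(C,i)$ nearest to $f_i(p)$. Divide $I(C,i)$ into $M$ open intervals of length $w_j$. Choose $I(C',i)$ uniformly among those at distance at least $2w_j$ from $z$.
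3. Add each vertex $v$ that is still intact to $T_i$ for every $i$ exposed at $v$.

---

At most five of the $M$ intervals meet $(z-2w_j,z+2w_j)$, so Step 2(c) always has at least $M-5$ choices.

The first lemma says that the output separates every commodity.

**Lemma 1.** *For every $i\in J$, each $s_it_i$-path in $H$ has an interior vertex in $X\cup T_i$.*

The second lemma bounds the two kinds of charge. Put
$$\alpha_0=8M^Lr^{1/L}\ln N,\qquad \beta_0=6LM(1-5/M)^{-L}r^{1/L}\ln N .$$

**Lemma 2.** *Each draw in Step 2(a) is accepted with probability at least $1/2$. For every vertex $v$,*
$$\Pr[v\in X]\le\alpha_0x_v\qquad\text{and}\qquad \mathbb E\,|\{i:v\in T_i\}|\le\beta_0\sum_{i\in J}y^i_v .$$

The reason is that about $\Delta_{j-1}$ commodities are exposed at an intact vertex when level $j$ begins, and each is sampled with probability $\pi_j$. The product of these two numbers is $O(r^{1/L}\log n)$. The factor $M^L$ pays for the distance lost to contraction. Both lemmas are proved in Appendix A.

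*Proof of Theorem 1.* By Lemma 2,
$$\mathbb E[c(X)]\le\alpha_0c^*\qquad\text{and}\qquad \mathbb E\sum_{i\in J}|T_i|\le\beta_0(k-1)|J|.$$
By Markov's inequality, with probability at least $1/3$ both quantities are at most three times these bounds. We rerun Algorithm 1 until this happens.

A vertex with $x_v=0$ never enters $X$, so $X$ corresponds to a set of edges of $G$. Delete these edges. At least half of the commodities in $J$ have $|T_i|\le6\beta_0(k-1)$. By Lemma 1, their connectivity is now at most $6\beta_0(k-1)$, and later deletions cannot increase it. Remove these commodities from $J$ and repeat.

Starting with all $r$ commodities, we finish after at most $\log_2r+1$ rounds, each of cost at most $3\alpha_0c^*$. ∎

The same proof allows non-terminal vertices of $G$ to be deleted at a cost. It also allows a separate threshold $k_i$ for each commodity. For this, group the commodities so that the values $k_i-1$ within a group differ by a factor of at most two, and treat each group separately. This doubles $\beta$ and multiplies $\alpha$ by $O(\log n)$.

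## A Validity of Algorithm 1

A cut level of commodity $i$ can split the star of $v$ only if it lies in the paid or free part of $R_i(v)$. Hence the star of an intact vertex always lies in a single piece. Also, the window of a piece is always contained in the corresponding window of its parent.

*Proof of Lemma 1.* Fix $i$. Let $e$ be an edge of $H$ and let $C$ be its final piece. Call $e$ *low* if $f_i(e)\le\inf I(C,i)$, and *high* otherwise. The edges at $s_i$ are low and the edges at $t_i$ are high.

Consider a vertex $v\notin X\cup T_i$. If $v$ was released, look at the start of the level in which this happened. Otherwise look at Step 3. At that moment the star of $v$ lay in one piece, and $R_i(v)$ was disjoint from the window of $i$ in that piece. So $R_i(v)$ lay entirely on one side of this window, and it lies on the same side of every later window inside the piece. The edges at $v$ are therefore all low or all high.

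Every $s_it_i$-path has an interior vertex at which a low edge meets a high edge. This vertex must belong to $X\cup T_i$. ∎

*Proof of Lemma 2.* Consider one draw in Step 2(a). If a sampled commodity distinguishes two elements, one of its cut levels lies strictly between their potentials, and they are separated. So two elements distinguished by at least $\Delta_j$ commodities stay together with probability at most $(1-\pi_j)^{\Delta_j}\le N^{-2}$. There are fewer than $N^2/2$ pairs of elements, so the draw is accepted with probability at least $1/2$.

Conditioning on acceptance at most doubles the probability of any event. Thus, given the history before level $j$, for any interval $S$,
$$\Pr[\text{a cut level of }i\text{ in }C\text{ lies in }S]\le\frac{2\pi_j}{w_j}\,|S\cap I(C,i)|,\tag{1}$$
where $|\cdot|$ denotes length. We also note that
$$2\pi_j\Delta_{j-1}\le4r^{1/L}\ln N.\tag{2}$$

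If $x_v\ge w_L/2$, then $\alpha_0x_v\ge1$ and $v$ joins no $T_i$, so the lemma holds. From now on assume $x_v<w_L/2$.

**Defining the Random Variables.** Suppose $v$ is intact after level $j$ and lies in piece $C$. Let $B_j$ be the sum, over $i\in J$, of the length of the free part of $R_i(v)$ that lies inside $I(C,i)$. If $v$ is not intact after level $j$, let $B_j=0$. Level $0$ refers to Step 1.

Put $Y=\sum_{i\in J}y_v^i$, so that $B_0\le Y$. Step 2(c) keeps any particular subinterval with probability at most $1/(M-5)$. Hence
$$\mathbb E[B_j]\le (M-5)^{-j}\,Y.\tag{3}$$

**Claim.** *Suppose $v$ is intact after level $j\ge1$. There is a set $J_j$ of fewer than $\Delta_j$ commodities such that, with respect to the new windows:*

1. *if the paid part of $R_i(v)$ meets the window of $i$, then $i\in J_j$;*
2. *at most $2B_{j-1}/w_j$ commodities outside $J_j$ are exposed at $v$.*

To prove the claim, let $J_j$ consist of the commodities that distinguished $v$ from the representative of its new piece during level $j$. The draw was accepted, so $|J_j|<\Delta_j$.

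Take $i\notin J_j$. Let $I$ and $I'$ be its old and new windows, and let $z$ be as in Step 2(c). Let $z_v$ be the point in the closure of $I$ nearest to $f_i(v)$. Since $i\notin J_j$, we have $|z_v-z|\le w_j$.

Suppose $t\in R_i(v)\cap I'$. Then $|t-z|\ge2w_j$, and so $|t-z_v|\ge w_j$. This means that the segment $[f_i(v),t]$ meets $I$ in length at least $w_j$. Since $x_v<w_j/2$, the point $t$ is not in the paid part, which proves the first statement. It also follows that the free part meets $I$ in length more than $w_j/2$. So $i$ contributes more than $w_j/2$ to $B_{j-1}$, which proves the second statement.

**Bounding the Deletion Probability.** If $v$ is intact when level $j$ begins, at most $\Delta_{j-1}$ commodities have a paid part at $v$ that meets their window. For $j\ge2$ this is the claim, and for $j=1$ it holds because $\Delta_0=r$. By (1) and (2),
$$\Pr[v\in X]\le\sum_{j=1}^L\frac{2\pi_j\Delta_{j-1}x_v}{w_j}\le4r^{1/L}\ln N\cdot x_v\sum_{j=1}^LM^j\le\alpha_0x_v .$$

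**Bounding the Separators.** If $v$ is released at level $j$, it joins $T_i$ for the commodities exposed after level $j-1$. If $v$ stays intact, it joins $T_i$ for those exposed after level $L$. In the latter case $J_L$ is empty, because $\Delta_L=1$. The claim therefore gives
$$|\{i:v\in T_i\}|\le\sum_{j=1}^L\Big(\Delta_{j-1}\cdot\mathbf 1[v\text{ is released at level }j]+\frac{2B_{j-1}}{w_j}\Big).$$
By (1), the probability of release at level $j$ is at most $2\pi_j\,\mathbb E[B_{j-1}]/w_j$. Using (2) and (3), we obtain
$$\mathbb E\,|\{i:v\in T_i\}|\le(4r^{1/L}\ln N+2)\sum_{j=1}^L\frac{M^j}{(M-5)^{j-1}}\,Y\le\beta_0Y.\qquad∎$$

## B Integrality Gap Results

This appendix shows that the balanced guarantee of Theorem 1 cannot be substantially improved relative to RLP.

**Theorem 2.** *For every sufficiently large integer $m$, there is an instance of VC-$k$RC with $r=2^{\Theta(m^2)}$ and $n=2^{O(m^4)}$ that has the following property. Every edge set whose deletion leaves all commodities with connectivity at most $2^mk$ has positive cost, at least $2^{m-5}$ times the value of RLP.*

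The instance is built on a tree of depth $m$. Along certain paths of the tree, the potential of a commodity performs a binary search in $[0,1]$, as in the mistake bound for learning thresholds online [12]. However the commodity divides the tree between its source side and its sink side, some searches end with the two sides only $2^{-m}$ apart.

The work lies in making such a search force a deletion. We connect each leaf to its ancestors through vertex sets called *switches*. The LP can afford to remove the few switches that each commodity needs. An integral solution cannot afford to remove the switches that carry its unfavourable searches, because these are spread uniformly. This device resembles the puncturable sets used in private information retrieval [6], but it needs no cryptography.

### B.1 The Instance

**Parameters.** Let $\theta=640m^2$ and $d=25600m^3$, so that $\theta^2/d=16m$. For a fixed $g\in\{\pm1\}^d$ and a uniform $z\in\{\pm1\}^d$, put
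$$p=\Pr[\langle g,z\rangle=\theta],\qquad\rho=\Pr[\langle g,z\rangle\ge\theta/2].$$
Neither number depends on $g$. The standard entropy bound for binomial coefficients and Hoeffding's inequality give
$$\frac{e^{-16m}}{d+1}\le p\le\rho\le e^{-2m}.$$
Let $r=\lceil(2/p)^m\rceil$. For large $m$ we have $e^{2m^2}\le r\le e^{17m^2}$.

Let $\Xi$ be a family of at most $4r$ maps $[r]\to\{\pm1\}$ such that the values of a uniformly chosen member are uniform and pairwise independent. Affine maps over $\mathbb F_2$ provide such a family. Each commodity $i$ has vectors $g_i^1,\dots,g_i^m\in\{\pm1\}^d$, which are chosen in Lemma 4.

**The Tree.** A *node* of depth $j\le m$ is a sequence $((z_1,\xi_1),\dots,(z_j,\xi_j))$ with $z_l\in\{\pm1\}^d$ and $\xi_l\in\Xi$. Its prefixes are its ancestors. The nodes of depth $m$ are *leaves*.

Commodity $i$ is *alive* at this node if $\langle g_i^l,z_l\rangle=\theta$ for all $l\le j$. With the integer $\nu=p2^d|\Xi|$, each commodity is alive at exactly $\nu^j$ nodes of depth $j$.

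Set $\phi_i(\text{root})=1/2$. For a node $a'$ of depth $j$ with parent $a$, set
$$\phi_i(a')=\begin{cases}\phi_i(a)+\xi_j(i)\,2^{-j-1}&\text{if $i$ is alive at }a',\\ \phi_i(a)&\text{otherwise.}\end{cases}$$

Each leaf $b$ has two *ports* $b^-$ and $b^+$. Put $\phi_i(b^\pm)=\phi_i(b)\pm2^{-m-1}$ if $i$ is alive at $b$, and $\phi_i(b^\pm)=\phi_i(b)$ otherwise.

For $1\le j\le m$, a *switch of level $j$* is a pair $(a,z')$, where $a$ is a node of depth $j-1$ and $z'\in\{\pm1\}^d$. It is *open* for commodity $i$ if $i$ is alive at $a$ and $\langle g_i^j,z'\rangle\ge\theta/2$.

**Constructing Graph $G$.** Define the integers
$$U=r2^d\nu^m,\qquad u_j=r\nu^{m-j+1},\qquad k=(m+2)\rho U,\qquad\Lambda=2^{m+2}k .$$
Note that $\nu^{j-1}2^du_j=U$ and $\rho U\ge r$.

Every non-leaf node and every port is represented by a clique on $\Lambda$ vertices. Every switch of level $j$ is represented by $u_j$ vertices. The $2r$ terminals are distinct single vertices. To *join* two of these objects means to add all edges between their vertex sets. We make the following joins.

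1. Join $b^-$ to $b^+$ for each leaf $b$. These $\Lambda^2$ edges form the *bridge* of $b$.
2. Join each switch $(a,z')$ to $a$.
3. Join a switch $(a,z')$ to a port $q$ of a leaf below $a$ whenever $\phi_i(q)=\phi_i(a)$ for every commodity $i$ for which the switch is not open.
4. Join $s_i$ to every port with $\phi_i=0$, and join $t_i$ to every port with $\phi_i=1$.

Bridge edges have cost $1$. Let $c_0$ be their total cost, and give every other edge cost $c_0$. Since $d=O(m^3)$ and $\log r=O(m^2)$, the graph has $2^{O(m^4)}$ vertices.

**Lemma 3.** *For any choice of the vectors $g_i^j$, the value of RLP is at most $2^{-m}c_0$.*

*Proof.* Set $x=2^{-m}$ on the vertices that subdivide bridge edges. Set $y^i=1$ on the terminals of the other commodities and on all vertices of switches that are open for $i$. All other variables are zero. Then
$$\sum_vy_v^i=2r-2+\sum_{j=1}^m\nu^{j-1}\cdot\rho2^d\cdot u_j=2r-2+m\rho U\le k-1 .$$

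Consider an $s_it_i$-path that avoids the vertices with $y^i=1$. Give $s_i$ the value $0$, give $t_i$ the value $1$, and give each switch $(a,z')$ the value $\phi_i(a)$. Give each node and port its value under $\phi_i$. By construction, the value along the path changes only on bridge edges, and by at most $2^{-m}$ each time. So the path has at least $2^m$ bridge edges, and its length is at least $1$. ∎

### B.2 Choosing the Vectors

For a vector $g\in\{\pm1\}^d$, define the *$g$-coupling* $(z,z')$ as follows. Draw $z'$ uniformly. Obtain $z$ from $z'$ by flipping a uniformly random set of $|\theta-\langle g,z'\rangle|/2$ coordinates. These coordinates are chosen among those where $z'$ disagrees with $g$ if $\langle g,z'\rangle<\theta$, and among those where it agrees otherwise. The number of flips is an integer, since $d$ and $\theta$ are even. By symmetry, $z$ is uniform on $\{z:\langle g,z\rangle=\theta\}$.

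For the $g_i^j$-coupling, say that the outcome $(z,z')$ is *bad* if some $i'\ne i$ has
$$\langle g_{i'}^j,z\rangle=\theta\quad\text{and}\quad\langle g_{i'}^j,z'\rangle<\theta/2 .$$
Let $\delta_i^j$ be the probability of a bad outcome. Define
$$\delta=\frac1r\sum_{i,j}\delta_i^j,\qquad \Gamma=\sum_{i\ne i'}\Pr_b[i\text{ and }i'\text{ are both alive at }b],$$
where $b$ is a uniform leaf and the second sum is over ordered pairs.

**Lemma 4.** *For large $m$, the vectors can be chosen so that $\delta\le9me^{-2m}$ and $\Gamma\le3r^2p^{2m}$.*

*Proof.* Choose all the vectors independently and uniformly. At any fixed leaf, two distinct commodities are both alive with probability $p^{2m}$. Hence $\mathbb E[\Gamma]\le r^2p^{2m}$.

Now consider the $g_i^j$-coupling. With probability at least $1-2\rho$ we have $|\langle g_i^j,z'\rangle|<\theta/2$, and then at most $\theta$ coordinates are flipped. Condition on such an outcome. For $i'\ne i$, the vector $g_{i'}^j$ is still uniform. So $\langle g_{i'}^j,z-z'\rangle$ is a sum of at most $\theta$ independent terms, each uniform on $\{\pm2\}$. By Hoeffding's inequality, it exceeds $\theta/2$ with probability at most $e^{-\theta/32}=e^{-20m^2}$. A union bound over $i'$ gives
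$$\mathbb E[\delta_i^j]\le2\rho+re^{-20m^2}\le3e^{-2m}.$$

By Markov's inequality, each of the two bounds in the lemma fails with probability at most $1/3$. ∎

From now on, the vectors are fixed as in Lemma 4.

### B.3 Integral Solutions

Let $F$ be an edge set whose deletion leaves every commodity with connectivity at most $2^mk$. If $F$ contains an edge outside the bridges, its cost is at least $c_0$ and the bound of Theorem 2 follows from Lemma 3. So assume that $F$ consists of bridge edges. Call a bridge *broken* if $F$ contains at least half of its edges.

By Menger's theorem, there is a set $T_i$ of at most $2^mk=\Lambda/4$ vertices, not containing $s_i$ or $t_i$, that separates them in $G\setminus F$. Every clique keeps a nonempty connected part after $F$ and $T_i$ are removed. We say that a node or port is on the *source side* of $i$ if this part is reachable from $s_i$. Otherwise it is on the *sink side*.

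The set $T_i$ touches at most $\Lambda^2/4$ edges of any bridge. Therefore the two ports of an unbroken bridge are on the same side.

A switch is *blocked* for $i$ if all of its vertices are in $T_i$. Let $b$ be a leaf at which $i$ is alive, and let $a_0,a_1,\dots,a_m=b$ be its prefixes.

- The leaf $b$ *tracks* $i$ if, for every $j$, we have $\xi_j(i)=+1$ when $a_{j-1}$ is on the source side of $i$, and $\xi_j(i)=-1$ otherwise.
- The leaf $b$ *anchors* $i$ if, for every $j$, some switch $(a_{j-1},z')$ is not blocked for $i$ and is open for every commodity $i'\ne i$ that is alive at $a_j$.

**Lemma 5.** *If a leaf both tracks and anchors some commodity, its bridge is broken.*

*Proof.* Suppose $b$ tracks and anchors $i$. We first show that $b^-$ is on the source side of $i$.

If $\xi_j(i)=-1$ for all $j$, then $\phi_i(b^-)=0$. In this case $b^-$ is joined to $s_i$.

Otherwise, let $j$ be the last index with $\xi_j(i)=+1$. Since $b$ tracks $i$, the node $a_{j-1}$ is on the source side. Moreover,
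$$\phi_i(b^-)=\phi_i(a_{j-1})+2^{-j-1}-\sum_{l=j+1}^m2^{-l-1}-2^{-m-1}=\phi_i(a_{j-1}).$$
Take the switch $(a_{j-1},z')$ given by anchoring. Suppose it is not open for some $i'\ne i$. Then $i'$ is not alive at $a_j$, and hence $\phi_{i'}(b^-)=\phi_{i'}(a_{j-1})$. The switch is therefore joined to $b^-$. It is also joined to $a_{j-1}$, and it is not blocked. So $b^-$ is on the source side.

The same argument with the signs reversed shows that $b^+$ is joined to $t_i$ or is connected through an unblocked switch to a node on the sink side. In either case $b^+$ is on the sink side, so the bridge is broken. ∎

**Lemma 6.** *For large $m$, at least a $1/16$ fraction of the leaves both track and anchor some commodity.*

*Proof.* Choose a leaf $b$ uniformly at random. Let $Z$ be the number of commodities that it tracks. Let $Z'\le Z$ be the number that it both tracks and anchors.

**Moments of $Z$.** The side of $a_{j-1}$ is determined by the first $j-1$ steps, and $\xi_j$ is independent of these steps. So each commodity is tracked with probability $(p/2)^m$. Thus
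$$\mu:=\mathbb E[Z]=r(p/2)^m\ge1 .$$
Given $z_1,\dots,z_m$, pairwise independence shows that two distinct commodities alive at $b$ are both tracked with probability $4^{-m}$. By Lemma 4,
$$\mathbb E[Z^2]=\mu+4^{-m}\Gamma\le4\mu^2 .$$

**Loss from Anchoring.** Fix $i$ and condition on $i$ being alive at $b$. The steps of $b$ remain independent, and each $z_j$ is uniform subject to $\langle g_i^j,z_j\rangle=\theta$. Using fresh randomness for each $j$, extend $z_j$ to a $g_i^j$-coupling $(z_j,z'_j)$.

The vector $z'_j$ is uniform and independent of $a_{j-1}$. So $(a_{j-1},z'_j)$ is uniform over $\nu^{j-1}2^d$ switches of level $j$. These switches have equal sizes and contain $U$ vertices in total. Summing over $j$, the probability that one of the $m$ chosen switches is blocked for $i$ is at most
$$|T_i|/U\le2^m(m+2)\rho .$$

Suppose that none of these switches is blocked and that no outcome $(z_j,z'_j)$ is bad. Then every $i'\ne i$ that is alive at $a_j$ satisfies $\langle g_{i'}^j,z'_j\rangle\ge\theta/2$, so the switch $(a_{j-1},z'_j)$ is open for it. Hence $b$ anchors $i$.

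The difference $Z-Z'$ is at most the number of commodities that are alive at $b$ but not anchored. Therefore, for large $m$,
$$\mathbb E[Z-Z']\le rp^m\big(2^m(m+2)\rho+\delta\big)\le\mu\,\big(4^m(m+2)+9m2^m\big)e^{-2m}\le\frac\mu2 .$$
The last step uses $e^2>4$.

Finally, the Cauchy–Schwarz inequality gives
$$\Pr[Z'>0]\ge\frac{(\mathbb E[Z'])^2}{\mathbb E[Z'^2]}\ge\frac{(\mu/2)^2}{4\mu^2}=\frac1{16}.\qquad∎$$

*Proof of Theorem 2.* By Lemmas 5 and 6, at least a $1/16$ fraction of the bridges are broken. Hence $c(F)\ge c_0/32$. By Lemma 3, this is at least $2^{m-5}$ times the value of RLP. ∎
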